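# Lemmings Is PSPACE-Complete with One Skill and No Deadly Zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viglietta proved that Lemmings is PSPACE-complete, using two skills, deadly zones, and exponentially many changes to the terrain. He asked for the complexity of the game without deadly zones. We prove that it is PSPACE-complete with the Basher skill alone, with no deadly zones, on levels 160 cells high whose terrain can never change. If a few cells can be removed, it is PSPACE-hard even to distinguish saving all the lemmings from saving none. Consequently, the published NP upper bound for levels with polynomially many Builders is false unless NP = PSPACE. With Builders and Bashers, we also obtain PSPACE-completeness at bounded height for one lemming, and for two lemmings without deadly zones.

## 1. Known and new results

We use Viglietta's model of Lemmings [V, Section 2]. The decision problem asks whether a given number of lemmings can be saved. It belongs to PSPACE [V].

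### Previous work

Cormode [C] proved NP-hardness with one lemming and only Diggers. Forišek [F] showed that solutions may need exponential time. Viglietta [V2] proved NP-hardness with only Bashers.

The strongest previous result we know of is the main theorem of [V, Theorem 4]: the game is PSPACE-complete with one lemming and only Builders and Bashers. Its levels are lined with deadly zones, have no height bound, and are rebuilt exponentially many times during play. The MIT Gadgets Group [G] later removed the need for a crossover gadget in that proof.

For a single skill, only NP-hardness results were known, including NP-hardness of approximation beyond 7/8 for each skill [V, Corollary 1]. Indeed, [V, Theorem 1] asserts that the game is in NP whenever there are only polynomially many Builders. Section 6 of [V] leaves open the complexity without deadly zones, and the complexity when the height is a parameter.

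### Our results

Call a level **plain** if:

- its only available skill is Basher;
- its only objects are entrances and exits;
- it is 160 cells high, as in the original game.

Call a level **static** if no play changes any terrain cell.

**Theorem 1.** Let N denote the number of lemmings.

**(a)** On plain levels with one exit, it is PSPACE-hard to distinguish "all N lemmings can be saved" from "no lemming can be saved".

**(b)** Fix 0 < ε < 1. On static plain levels, it is PSPACE-hard to distinguish "all N lemmings can be saved" from "at most N^ε can be saved".

In particular, Lemmings is PSPACE-complete on static plain levels. Both parts hold with unlimited time and Bashers, and also with exponential limits. No lemming can die in the levels constructed.

The hardness comes from the rule that at most one skill can be assigned per time unit [V, Section 2, "Actions"]. Each lemming walks around its own track and stores information in how early or late it is. Two lemmings interact only when both need the player's attention at the same instant.

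**Corollary 2.** Unless NP = PSPACE, [V, Theorem 1] is false, even for levels with no Builders.

The proof of that theorem splits a play into intervals with constant terrain and certifies each lemming's walk separately. It does not check that two walks never need an assignment at the same instant. The same step occurs in the proof of [V, Theorem 2], whose truth we do not decide. The main theorem of [V] is unaffected.

Theorem 1 uses many lemmings. The next proposition shows that this is necessary unless NP = PSPACE.

**Proposition 3.** Fix k. Consider levels with at most k lemmings, released at polynomially bounded intervals. If there is only one skill type, or there are only polynomially many Builders, the decision problem is in NP.

For few lemmings we strengthen the main theorem of [V] by short arguments from published gadgets.

**Theorem 4.** There is a constant H such that Lemmings is PSPACE-complete on levels of height at most H, with only Builders and Bashers, and with either

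**(a)** one lemming, or

**(b)** two lemmings and no deadly zones.

The case of exactly one lemming and no deadly zones remains open.

## 2. The rules used

Columns x increase to the right and rows y increase upward. A lemming's position is its *pin*, the cell it stands on. The level is divided into 4×4 *blocks*. Each block is steel or permeable, independently of which of its cells are solid. A *click* is a skill assignment.

**R0 (Clicks).** There is at most one click per instant. The game is otherwise deterministic, and is invariant under translations that preserve the block grid. Walkers, Fallers and Bashers do not obstruct one another.

**R1 (Walking).** In one step, a Walker's pin moves one column forward.

- If the new cell is solid and the seven cells above it are solid, the Walker turns around.
- If the new cell is solid and the solid run above it is shorter, the Walker climbs to the top of that run.
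- If the new cell is empty, the Walker descends. It becomes a Faller if there is no ground within four cells.

On flat ground a Walker makes between one and three steps per time unit. Its pace is the same on a gentle slope that rises one cell every eight columns.

**R2 (Falling).** A Faller moves vertically and keeps its direction. Falls of at most 48 cells are safe. The lemming lands as a Walker, in a state determined by the landing cell and its direction. Deepening a fall of at least 16 cells by one cell delays the landing by 0 or 1 time units. Deepening it by three cells delays the landing by at least 1.

**R3 (Bashing).** In our levels, only a Walker can be made a Basher. This is possible exactly when a test cell, its *star*, lies in a permeable block. The following cells are at fixed offsets from the pin, for each direction.

- The star is between 5 and 12 columns ahead, and between 4 and 12 rows up. Its row offset is the same in both directions.
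- The *stroke* is the set of cells cleared by the first blow. It lies within 12 columns of the pin and between 1 and 12 rows up. It includes all cells 1–3 columns ahead and 1–4 rows up.
- The four *sensors* are tested for solidity after the first blow. They lie outside the stroke, between 1 and 24 columns ahead, and between 5 and 12 rows up.

If the sensors are empty, the lemming resumes walking in the same direction after advancing at most five cells. Suppose instead that the sensors are solid, the floor is flat, and the stars of the next five positions are in steel. Then the lemming advances between one and five cells, turns around, and becomes a Walker without another blow.

These rules restate [V, Section 2], which explicitly describes such a reversal by an "ineffective" Basher. We use loose bounds in place of exact offsets. In the DOS game, the star is 8 columns ahead and 8 rows up, and the sensors are 8–11 columns ahead and 6 rows up.

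We have made explicit two features of the original game that [V] leaves implicit: a Faller cannot become a Basher, and landing restarts the walking animation. Theorem 1 is deduced from R0–R3. We have not run the levels in an emulator.

## 3. From automata to timed programs

A **program** is a list of events with increasing positive integer *dates*. It is executed by a *runner* that carries an integer *lag* λ, initially 0. The runner meets an event of date t at instant t + λ, and may be clicked at that instant.

| Event | If clicked | If not clicked |
|---|---|---|
| must(t) | go on | the runner is lost |
| shift(t, Δ) | add Δ to λ and go on | subtract Δ from λ and go on |
| again(t, D) | add D to λ and return to the first event | go on |

Each program has exactly one again event. The events up to and including it form the *loop*. The remaining events are must events and form the *tail*. A runner that passes the last event *finishes*.

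Consider N programs whose largest shift parameter is Δ_max. For an integer g ≥ 2, put G = g(N + Δ_max). The programs are **g-spaced** if, in each of them:

- the first date and all gaps between consecutive dates are at least G;
- the event again(t, D) satisfies D ≥ gt.

**Lemma 5.** Fix g ≥ 2. From deterministic finite automata A_1, …, A_N over a common alphabet, one can construct in polynomial time N g-spaced programs, with polynomially bounded numbers, that have the following property.

For every S ⊆ {1, …, N} with |S| ≥ 2, the runners in S can all finish with at most one click per instant if and only if the automata in S accept a common nonempty word.

**Proof.** Replace each state by a pair (state, last letter read), and add unreachable states if necessary. We may then assume that every A_i has states 0, …, Q−1 and start state 0, and that every transition into a state q reads the same letter ℓ_i(q). Write q →_i q′ if A_i has a transition from q to q′.

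*Storing registers in the lag.* Put

Z = 8Q², μ_i = 5NZ + i, B = 12NZ²,

θ_i(x, y) = 2μ_i(x + 3Qy).

Runner i has two registers x_i and y_i, both initially 0. In round r, that is, after r clicks at its again event, its lag will be

rD + θ_i(x_i, y_i).

Call a number *in range* if it lies in [−Q, 2Q). For x and y in range we have |x + 3Qy| ≤ Z, and hence |θ_i(x, y)| ≤ B.

The relative lag of two runners determines the registers of both:

> **(∗)** For i ≠ j, the map (x, y, x′, y′) ↦ θ_i(x, y) − θ_j(x′, y′) is injective on integers in range.

To see this, suppose two quadruples have the same image. Let u be the difference of their values of x + 3Qy, and let v be the difference of their values of x′ + 3Qy′. Then μ_i u = μ_j v and |u|, |v| ≤ 2Z. Therefore

5NZ·|u − v| = |jv − iu| ≤ 4NZ.

So u = v, and then (j − i)u = 0 gives u = v = 0. Finally, x + 3Qy determines the integers x and y in range. This proves (∗).

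*Slots.* We will have Δ_max = 3Qμ_N. Put W = 10B + G. Events are placed in numbered *slots*. An event in slot s has a date within 2B of sW, and each runner has at most one event per slot. So first dates and gaps are at least G. We use two kinds of sequences of slots.

**Guess.** To guess the x registers, give each runner i a group of 2Q slots of its own, each containing shift(sW, μ_i). Each event changes x_i by ±1/2. Together they change x_i by any desired integer in [−Q, Q], and by no other amount. To guess the y registers, use shift(sW, 3Qμ_i) instead. A register that starts in {0, …, Q−1} stays in range throughout a guess.

**Test.** Suppose a condition Φ_ij on (x_i, y_i, x_j, y_j) is given for each pair i < j. Call δ *allowed* for this pair if δ = θ_i − θ_j for some integer quadruple in range that satisfies Φ_ij. For each integer δ ∈ [−2B, 2B] that is not allowed, use a new slot s containing

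must(sW) for runner i, and must(sW + δ) for runner j.

If the two runners are in the same round, these events fall on the same instant exactly when θ_i − θ_j = δ. Suppose their registers are integers in range. By (∗), such a coincidence occurs in some slot exactly when Φ_ij fails.

*The loop.* The loop occupies slots 1, …, m, filled in the following order. We set D = gmW.

1. **Guard.** For each ordered pair i ≠ j and each integer δ ∈ [−2B, 2B], a slot s = s(i, j, δ) contains must(sW + δ) for runner j.
2. Guess the y registers.
3. Test that x_i →_i y_i, x_j →_j y_j, and ℓ_i(y_i) = ℓ_j(y_j).
4. Guess the x registers.
5. Test that x_i = y_i and x_j = y_j.
6. Each runner gets again(sW, D) in a slot of its own.

*The tail.* The tail occupies slots gm+1, gm+2, and so on.

7. **Guard.** For each s = s(i, j, δ), slot gm + s contains must(D + sW) for runner i.
8. Test that x_i and x_j are accepting states.
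9. Each runner gets a last event must(sW) in a slot of its own.

These programs are g-spaced and all their numbers are polynomially bounded.

*A common word lets S finish.* Suppose the automata in S accept a_1…a_n, where n ≥ 1. Never click runners outside S. In round r = 0, …, n−1, set y_i and then x_i to the state of A_i after a_1…a_{r+1}. After round n−1, let all runners in S enter their tails. Every test condition holds for every pair in S.

An event in slot s of round r occurs within 3B of the instant (rgm + s)W. Since W > 6B, events with different values of rgm + s never coincide. In this play, each value of rgm + s comes from only one pair (r, s). Only test slots contain two events, and these do not coincide because the tests hold. So all the required clicks can be made.

*If S finishes, there is a common word.* Every runner in S is clicked at each must event it meets. Suppose all runners in S begin round r with x_i = y_i equal to the state of A_i after a common word of length r. This holds for r = 0.

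The registers are integers in range at step 3, so that test holds for every pair in S. Since |S| ≥ 2, every y_i with i ∈ S is a successor of x_i, and all these transitions read the same letter. Likewise, step 5 forces x_i = y_i. The registers now describe a common word of length r + 1.

Suppose that runner i ∈ S now enters its tail while runner j ∈ S begins another round. Put δ = θ_i − θ_j and s = s(i, j, δ). The corresponding guard events of i and j occur at the instants

(D + sW) + (rD + θ_i) and (sW + δ) + ((r+1)D + θ_j).

These are equal, which is impossible. So all runners in S make the same decision.

By induction, they enter their tails after the same round, having read a common nonempty word. Step 8 shows that all their automata accept it. ∎

## 4. From timed programs to levels

**Lemma 6.** Let g be a sufficiently large constant. Given N g-spaced programs, one can construct a static plain level with N lemmings, in time polynomial in N and the numerical values in the programs, such that:

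- lemming i executes program i, and can be clicked exactly at the instants when it meets an event;
- it is saved if and only if it finishes;
- no lemming can die.

All solid cells lie in rows −1 to 67.

**Proof.** Every cell is empty and every block is steel unless stated otherwise. Constants hidden in O(·) do not depend on g.

### 4.1 Ramps, floors and walls

The piece **ramp(a, b, y, r)** occupies the columns a ≤ x < b. In column x it has two solid cells: one in row

y + min(r, ⌊(x − a)/8⌋),

and the one just below it. Put **floor(a, b, y)** = ramp(a, b, y, 0). The piece **wall(x, y)** consists of the eight cells (x, y+1), …, (x, y+8).

By R1, a wall turns around a Walker on the floor beneath it. We also use two other consequences of R1.

**(F1)** A right-facing Walker follows a ramp upward, including a ramp that rises from the floor it is on. If the ramp meets a floor from below, the Walker climbs three cells onto that floor.

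**(F2)** A left-facing Walker on a floor passes through the foot of a ramp that rises from that floor. It walks under the ramp until the ramp's top is two cells above the floor, steps onto it, and walks down to the floor again.

A **port** is a cell on which a right-facing lemming lands. By R2, its state there does not depend on its history. Travel times between successive ports can therefore be added.

All modules below start in columns divisible by 4. We choose the origin so that a right-facing lemming in such a column has its star in the last column of a block.

### 4.2 Exact delays

By R2, there is h ∈ {16, 17, 18} such that a fall of h+1 cells takes exactly one time unit more than a fall of h cells.

A **short tooth** at (a, y) is ramp(a, a+192, y, h). A **long tooth** is ramp(a, a+192, y, h+1). Either takes a lemming from the port (a, y) to the port (a+192, y). By R1, the walking times are equal. So a short tooth takes a constant time c, and a long tooth takes c+1. Teeth are short unless stated otherwise.

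A row of K teeth can take any integer time in [Kc, Kc+K], with no change in its width. In particular, every integer T ≥ c² is the duration of a row of ⌊T/c⌋ teeth. We call such a row a **delay line**.

### 4.3 The switch

Starting from the port (0, 16), place

ramp(0, 512, 16, 48) and floor(480, 544, 48).

The lemming climbs to row 64, falls in column 512, and lands at p = (512, 48).

Make permeable the block containing the star of a right-facing lemming at p. Make that lemming's four sensor cells solid. They lie in columns 513–536 and rows 53–60, so they obstruct no walk or fall.

*Without a click,* the lemming walks right and falls in column 544.

*With a click at the landing instant,* the stroke removes nothing. It lies in rows 49–60, where the only nearby solid cells are the sensors, and these are outside it. The sensors are solid, and the stars of the next five positions are in steel. By R3, the lemming turns around in a column at most 517. It then walks left and falls in column 479.

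*No other click is possible here.* A lemming whose star is in the permeable block is within 3 rows and 24 columns of p. In the modules below, every Walker in that region is on the floor in row 48. There are two cases.

- A right-facing Walker leaves column 512 in the first time unit after landing. From then on its star is to the right of the block.
- A left-facing Walker has its star in a column at most 512. The block begins in a column at least 514.

So the switch offers one binary choice at exactly one instant, and it never changes the terrain.

### 4.4 The three modules

Each module begins with a switch. The lemming meets the event when it lands at p.

**Must.** Add a *lower route* consisting of floor(448, 640, 16), wall(448, 16), and a tooth at (640, 16). Add a *pit* consisting of floor(528, 561, 32), wall(528, 32), and wall(560, 32).

```
row 64         ____________
              /            |
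row 48       /      _______p_______
            /      | click         | no click
row 32     /       |             |_v_|  pit
row 16  __/    |___v________________________ ...
```

A clicked lemming lands on the lower route, turns at the wall, passes under the pit, and reaches the port (832, 16). An unclicked lemming stays in the pit forever.

**Shift.** Add the same lower route. In place of the pit, extend the floor in row 48 through column 639 and put a tooth at (640, 48). A clicked lemming reaches the port (832, 16), and an unclicked one reaches the port (832, 48).

Continue each route with K teeth. The lower teeth reach at most row 35, and the upper teeth lie in rows 47–67, so they do not interfere. With e = 832 + 192K, merge the routes using

floor(e, e+32, 48), floor(e, e+64, 16), and a tooth at (e+64, 16).

Both routes now end at the port (e+256, 16). Measured from p, their durations are

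α + Kc + u if clicked, and β + Kc + v if not clicked.

Here α and β are constants, and u, v ∈ [0, K] are the numbers of long teeth. Take K = 2Δ + |α − β|, and choose u and v so that the clicked route takes exactly 2Δ longer. Both durations are O(Δ).

**Again.** Add nothing to the switch. The next piece begins at (544, 16), which is the port where an unclicked lemming lands. A clicked lemming falls 48 cells in column 479, facing left, onto a return floor in row 0.

### 4.5 Assembling a track

For each program, place the following from left to right, based on row 16:

1. some *padding* teeth, to be chosen below;
2. a floor of 64 columns, with the entrance 16 cells above its middle, followed by a tooth;
3. for each event, a delay line followed by the event's module;
4. a final floor of 64 columns, with an exit in its middle.

The exit's trigger area is one block containing cells of row 16. It is permeable, but all nearby stars lie in row 20 or higher. Entrances have empty trigger areas.

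Use a constant release interval, so that every lemming enters at time O(N). Choose the first delay line so that the lemming meets the first event at its date t_1.

For consecutive events with dates t and t′, choose the delay line between them so that the time from one to the other is:

- t′ − t, after a clicked must event or an unclicked again event;
- t′ − t − Δ, after an unclicked shift event.

After a clicked shift event the time is then t′ − t + Δ. The first date and all gaps are at least g(N + Δ_max). So for large g, every required delay is at least c², and all these delay lines exist.

*Closing the loop.* Let (a, 16) be the first port of the padding. Add

ramp(a−320, a, 0, 32) and wall(a−352, 0),

and a return floor in row 0 from the wall to the right end of the again module.

A returning lemming walks left under the track. By (F2), it passes through the foot of the ramp. It turns at the wall, climbs the ramp by (F1), and lands at (a, 16).

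If the event is again(t, D), the trip from its switch to the first switch must take exactly

T = D + t_1 − t ≥ (g − 1)t.

Let L(K) be the duration of this trip with K short padding teeth. Making u of them long gives L(K) + u. Clearly L(K) ≥ cK.

One more tooth adds c to the forward trip and 192 columns to the flat return walk. The time spent at the left ramp and wall is bounded by a constant. Hence L(K+1) − L(K) ≤ c′ for an integer constant c′.

A lemming that is clicked only at must events reaches the again switch by instant t. So that part of the track has width O(t), and L(c′) = O(t). For large g we get L(c′) ≤ T.

Take the largest K with L(K) ≤ T. Then K ≥ c′, and

0 ≤ T − L(K) < c′ ≤ K.

Making T − L(K) of the padding teeth long gives exactly the required duration. All these durations can be computed by simulation.

Finally, place the N tracks side by side, at least 64 columns apart. Every lemming follows the routes described. The only possible clicks are at switches, no stroke removes a cell, and no fall exceeds 48 cells. ∎

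## 5. Proof of Theorem 1

We use Kozen's theorem [K]: it is PSPACE-complete to decide whether given deterministic finite automata accept a common word. By prefixing a letter, we may require the word to be nonempty.

Lemmas 5 and 6 now show that saving all the lemmings in a static plain level is PSPACE-hard. It remains to obtain the two gaps.

Exponential limits on time and Bashers suffice in both parts. A shortest common nonempty word has length at most Q^N. The winning plays therefore take at most Q^N times a polynomial number of instants, and the levels have more than NQ columns.

### 5.1 Static levels: part (b)

Condon, Feigenbaum, Lund and Shor [CFLS] proved a polynomial inapproximability gap for the maximum number of automata accepting a common word. We derive the gap we need by checking a computation modulo small primes. This is a standard fingerprinting idea; see Lipton [L].

Take an instance M_1, …, M_n of Kozen's problem, with states in {0, …, q−1} and q ≥ 2. For a vector s of n states, let val(s) be the integer with base-q digits s. Let s·a be the componentwise successor of s under the letter a.

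For a prime p, let the automaton A_p read words of the form

a_1 s_1 a_2 s_2 … a_m s_m (m ≥ 1),

where each vector s_t is written as n symbols. It accepts if the word has this form and:

1. s_1 is the vector of start states;
2. every component of s_m·a_m is accepting;
3. val(s_{t+1}) ≡ val(s_t·a_t) (mod p) for every t < m.

It needs to store only a position within a vector, the current letter, three residues modulo p, and a constant number of flags. So its size is polynomial in p and the input size.

Put N = (nq)^⌈1/ε⌉, and take the automata A_p for the first N primes.

If the M_k accept a common nonempty word, then every A_p accepts the record of their joint computation.

Otherwise, consider any word accepted by some A_p. It has the right form and satisfies conditions 1 and 2, but it cannot be a correct computation. So for some t,

val(s_{t+1}) − val(s_t·a_t)

is a nonzero integer of absolute value less than q^n. Every prime whose automaton accepts the word divides this integer. There are at most n log₂ q ≤ N^ε such primes.

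Apply Lemmas 5 and 6 to these N automata. In the first case all N lemmings can be saved. In the second case at most N^ε can be saved. ∎

The exponent is best possible unless P = PSPACE. In a static plain level, one lemming has only polynomially many states. A graph search finds a play that saves one lemming whenever such a play exists, and this is an N-approximation.

### 5.2 All or nothing: part (a)

Apply Lemmas 5 and 6 directly to an instance of Kozen's problem with N ≥ 2 automata. We put a single exit behind N locks, arranged so that only lemming i can open lock i.

*Construction.* Remove each track's final floor and exit. Use coordinates in which the last port of track i is (0, 16), and add

ramp(0, 640, 16, 68) and ramp(640, 896, 84, 28).

These form *ascent i*. It is flat in row 84 on columns 544–647, and it ends in row 112. Space the tracks so that they remain at least 64 columns apart.

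Add wall(592, 80), which is *lock i*. Make permeable the blocks containing the stars of right-facing lemmings at (589, 84), (590, 84) and (591, 84).

Add two floors that span all the tracks: a *corridor* in row 80 and a *gallery* in row 112. On the right, the corridor extends 32 columns beyond the gallery and ends with a wall. The only exit is on the corridor, 64 columns to the left of all the tracks. The level fits in 160 rows, and the programs are unaffected.

The following three facts follow from the rules.

**(i)** A right-facing lemming on an ascent crosses the corridor by (F1). It passes the lock, which for it is a step of at most four cells, and joins the gallery. A click near the lock cannot turn it around. Indeed, its sensors are then in rows 89–99 and within 55 columns of the lock, and all such cells are empty. At the far right it drops to the corridor, turns at the wall, and walks left.

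**(ii)** A lemming in row 80 cannot be clicked. Its star is four rows below the stars that define the permeable blocks at the locks, so it lies in a different row of blocks. An intact lock turns it around.

**(iii)** A click on a right-facing lemming at (589, 84), (590, 84) or (591, 84) removes the top four cells of the lock. A left-facing lemming in the corridor can then climb onto the ascent, walk down it to the corridor, and continue left.

*No-instances.* In every play some lemming j fails to finish its program. By (i), each lemming i < j that finishes passes above lock j in the gallery, and comes down at the far right. Each lemming i > j begins its ascent to the right of lock j.

So lock j can be approached only from the right, along the corridor. Ascent j meets the corridor to the left of the lock, so it cannot be entered from this side. By (ii), lock j stays intact and turns everyone back. No lemming reaches the exit.

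*Yes-instances.* Use the play from Lemma 5 in which all runners finish. After its last event, each lemming reaches its lock within a constant time, which we may assume is less than g. It walks at most three columns per time unit, so at some instant it stands at one of the three positions in (iii). Click it then.

Each last event has a slot of its own, and W > 6B + g. So these extra clicks conflict neither with one another nor with earlier clicks.

All locks are now open, and no further clicks are needed. A right-facing lemming reaches the wall at the far right, possibly by way of an ascent and the gallery. A left-facing lemming passes every lock by (iii) and reaches the exit. All N lemmings are saved.

The only new fall is 32 cells deep, so it is still impossible for a lemming to die. ∎

## 6. Few lemmings

### Proof of Proposition 3

The terrain changes only polynomially many times. With one skill type, each cell can change in only one direction. With polynomially many Builders, only polynomially many cells are ever created.

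Cut a play at every terrain change, release and removal of a lemming. This gives polynomially many intervals. Within one interval, ignore the clock and the remaining skill counts. The configuration is then determined by:

- the positions and states of at most k lemmings;
- the timers of at most k triggered traps;
- the release timer.

For fixed k there are polynomially many such configurations. Deleting the part of the play between two equal ones uses no extra time or skills and does not change the outcome. So some optimal play has polynomial length up to its last rescue, and it serves as a certificate. ∎

### Proof of Theorem 4

We use two published results. A *door* is a device with an opening path, a closing path, and a third path that can be crossed only while the door is open.

- **[V, proof of Theorem 4].** Doors, paths, forks, merges and crossings can be built from pieces of bounded size, and assembled into any directed network. A lemming with Builders and Bashers can reach the target exactly when the door rules allow it. It cannot leave the network without touching a deadly zone.
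- **[G, universality theorem].** Every gadget with finitely many states and locations is simulated by a finite network of doors. The networks for different initial states differ only in the initial states of their doors.

The connections in [G] are undirected. Each connected set of locations can be realized as a directed cycle with forks and merges.

**(a)** We simulate a tape cell by cell, as Dor and Zwick did for a variant of Sokoban [DZ]. Fix a Turing machine that works within its input cells and has a PSPACE-complete language. Such a machine exists by padding. Assume that it enters the tape from the left and accepts by leaving on the right in a designated state.

One tape cell is a finite gadget. Its state is the tape symbol. It has an input and an output location for each side and each machine state, and its transitions are those of the machine.

Simulate this gadget by a fixed network of doors, and lay that network out once in a box of constant size. Place one copy for each tape cell in a horizontal row. Join consecutive copies by the same fixed pattern of paths. The input determines only the length of the row and the initial states of the doors.

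The height is bounded by a constant, and the lemming can reach the target exactly when the machine accepts.

**(b)** Take the level from (a), and call its lemming the *worker*. Replace every deadly zone by an exit with the same trigger area. In the model of [V, Section 2], both objects are permeable and both remove a lemming that reaches them. So the worker's possible movements are unchanged. This step uses the exit rule exactly as stated in [V]; we do not claim it for implementations in which Fallers pass through exits.

Choose a row Y that is 64 rows above the network. Make it solid across the whole level, and call it the *lid*. Release a second lemming, the *prisoner*, on top of the lid between two walls 256 columns apart, to the right of the network.

Replace the original target by a path that drops the worker, facing right, onto a floor to the right of the network. Put an exit at the left end of this floor. To the right, continue with:

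1. a ramp up to row Y−3;
2. a flat stretch under the whole of the prisoner's enclosure;
3. a drop of 16 cells to a floor with another exit.

Make permeable the blocks needed to click the worker under the middle of the enclosure.

Suppose the worker can reach the target. Click it under the enclosure. By R3, it cuts a hole in the lid and walks on to an exit. The prisoner eventually steps down through the hole, and reaches an exit whichever way it is facing. Both lemmings are saved.

Suppose the worker cannot reach the target. While the lid is intact, the prisoner's pin stays in row Y or above. Builders and Bashers change only cells above the pin, so the prisoner cannot alter the lid or anything below it. The worker cannot leave the network, so it cannot reach the lid either. All exits are below the lid, and the prisoner is never saved.

Thus both lemmings can be saved exactly when the machine accepts. ∎
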